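# A complete devil's staircase in the quantum melting of two-component Rydberg crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of atoms with two Rydberg states, one of which is driven by a laser. Exact diagonalization of twelve sites by Lan, Li and Lesanovsky suggested that the crystal of the undriven species melts through a devil's staircase. We prove that a complete staircase forms in the thermodynamic limit, keeping the full van der Waals tails and all orders of the quantum fluctuations. For repulsive interactions of any strength, this holds in an interval of Rabi frequencies above an exactly known threshold. When the laser energy scale dominates the interactions, it holds throughout the melting. In both regimes the order parameter is continuous and its plateau widths scale as $q^{-7}$ with the period $q$. The melting sets in with exponent $1/6$. The proof rests on a stability estimate for generalized Wigner lattices that is uniform in their period.

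*Introduction.*— Classical particles with a convex repulsion on a one-dimensional lattice spread as evenly as the lattice allows [1]. Their density, as a function of the chemical potential, is a *complete* devil's staircase [2,3]: it is continuous, it has a plateau at every rational value, and the plateaus leave out a set of measure zero. Similar results hold for some nonconvex classical interactions [4,5].

This structure is delicate. In a single-component Rydberg chain, the laser replaces the crystals of long period by a floating phase [6,7]. Quasiperiodic ground states of classical chains can be unstable under arbitrarily weak perturbations [8]. In the Falicov–Kimball chain, where quantum particles mediate the forces between classical ones, Lemberger proved evenly spread order above a coupling that depends on the period [9]. A complete staircase was argued there from the leading orders of perturbation theory [10].

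Rydberg arrays with two species remain an active subject [11]. For a chain with two Rydberg states, Lan, Li and Lesanovsky [12] found that quantum fluctuations can themselves drive a staircase. Their evidence consists of a few plateaus on twelve sites, which they interpreted as a sequence of first-order transitions. They left completeness open even in the classical limit.

Here we prove completeness in the quantum regime. Under explicit conditions that do not involve the period, the laser driven staircase equals the classical one after a bi-Lipschitz change of variable. To our knowledge, completeness has not previously been established in this model at any nonzero Rabi frequency. The proofs are given in the Supplementary Material.

*The System.*— Each site of an open chain of length $L$ carries a ground state $|0\rangle$ and Rydberg states $|1\rangle,|2\rangle$. As in the local melting problem of Ref. [12], state $|1\rangle$ is not driven and there is no exchange interaction. With $\phi(r)=|r|^{-6}$,

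$$
\begin{aligned}
H={}&\sum_{x<x'}\phi(x-x')\Big[V_1n^{(1)}_xn^{(1)}_{x'}+V_2n^{(2)}_xn^{(2)}_{x'}+U\big(n^{(1)}_xn^{(2)}_{x'}+n^{(2)}_xn^{(1)}_{x'}\big)\Big]\\
&+\sum_x\Big[\Omega_2\sigma_x-\Delta_1n^{(1)}_x-\Delta_2n^{(2)}_x\Big].
\end{aligned}\tag{1}
$$

Here $n^{(\alpha)}=|\alpha\rangle\langle\alpha|$, $\sigma=|0\rangle\langle2|+|2\rangle\langle0|$ and $\Omega_2\ge0$. The coupling $U$ is normalized as in Table I of Ref. [12]. The order parameter is $f_1=L^{-1}\sum_x\langle n_x^{(1)}\rangle$.

Every $n_x^{(1)}$ is conserved. We call a site that is not in state $|1\rangle$ a *hole*. Each hole is a driven two-level system. Put $n=n^{(2)}$, $\zeta=\zeta(6)$, $D=\Delta_1-2\zeta V_1$ and $\delta=2\zeta U-\Delta_2$. Up to a constant and boundary terms of bounded norm, the Hamiltonian for a set $X$ of holes is

$$
\begin{aligned}
H_X&=\sum_{x\in X}(D+\delta n_x+\Omega_2\sigma_x)+\sum_{x<x'\in X}\phi(x-x')\,Q_{xx'},\\
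Q_{xx'}&=V_1-U(n_x+n_{x'})+V_2n_xn_{x'}.
\end{aligned}\tag{2}
$$

An isolated hole has gap $\Gamma$, ground state energy $-\mu$ and Rydberg population $\nu$, where

$$
\Gamma=\sqrt{\delta^2+4\Omega_2^2},\qquad \mu=\frac{\Gamma-\delta}{2}-D,\qquad \nu=\frac12\Big(1-\frac\delta\Gamma\Big).\tag{3}
$$

We also need the mean of $Q$ for two isolated holes, its lowest eigenvalue, and a bound on its fluctuating part:

$$
v=V_1-2U\nu+V_2\nu^2,\qquad \kappa=\min\{V_1,\,V_1-U,\,V_1-2U+V_2\},\qquad J=3|U|+\tfrac32|V_2|.
$$

Note that $v\ge\kappa$. We call the interactions repulsive if $\kappa>0$.

Let $E(X)$ be the lowest eigenvalue of $H_X$. For a periodic arrangement $\eta$ of holes, let $\mathcal E(\eta)$ be the value of $E(X)+\mu|X|$ per site, and let $\mathcal E_0(\eta)$ be the value of $\sum_{x<x'\in X}\phi(x-x')$ per site. The *most homogeneous* arrangement of density $\rho$ is $\eta_x=\lfloor(x+1)\rho\rfloor-\lfloor x\rho\rfloor$. We write its energies as $\mathcal E(\rho)$ and $\mathcal E_0(\rho)$.

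*The classical staircase.*— We first recall the solution of the classical lattice gas [1–3]. Let $\phi_2(m)=\phi(m-1)-2\phi(m)+\phi(m+1)$, so that $\phi(d)=\sum_{m\ge2}\phi_2(m)(m-d)_+$ for integers $d\geq 1$. In the most homogeneous arrangement, the $n$th neighbour distances take at most two adjacent values, with mean $n/\rho$. Hence

$$
\mathcal E_0(\rho)=\sum_{m\ge2}\sum_{n\ge1}\phi_2(m)\,(m\rho-n)_+ .\tag{4}
$$

This function is strictly convex, and its derivative grows only by jumps. The minimizer $\rho_0(y)$ of $\mathcal E_0(\rho)-y\rho$ on $[0,1]$ is therefore a complete staircase on $0\le y\le2\zeta$. The plateau at a reduced fraction $p/q\in(0,1)$ has width

$$
\omega_q=\sum_{k\ge1}kq\,\phi_2(kq)\asymp q^{-7}.\tag{5}
$$

The $m$th widest plateau thus has width of order $m^{-7/2}$, and the set outside the plateaus has box dimension $2/7$ [3]. The plateau at $1/g$ starts at

$$
y_g=\sum_{n\ge1}\big[(ng+1)\phi(ng)-ng\,\phi(ng+1)\big].\tag{6}
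$$

We have $y_g\le7\zeta g^{-6}$, with asymptotic equality as $g\to\infty$. For $g\ge2$, the first term alone gives $y_g\ge2g^{-6}$.

These facts already settle the classical example of Ref. [12]. If $\Omega_2=0$ and $\Delta_1>2\zeta\max\{V_1,U,0\}$, replacing $|0\rangle$ by $|1\rangle$ always lowers the energy. All holes are then in state $|2\rangle$. For $V_1+V_2>2U$, Eq. (2) gives

$$
1-f_1=\rho_0\Big(-\frac{D+\delta}{V_1+V_2-2U}\Big).
$$

For $V_2=-U=5V_1$, the plateau $f_1=2/3$ has width $16\omega_3V_1\approx0.63V_1$, as found numerically in Ref. [12].

*Laser induced melting.*— For $\Omega_2\ne0$ the holes become entangled, and $E(X)$ contains interactions among arbitrarily many of them. Our main result is that the staircase survives. Call an arrangement *$g$-separated* if all distances between its holes are at least $g$. For $g=1$ this is no restriction.

**Theorem.** *Let $g\ge1$ be an integer, let $\Gamma,v>0$, and assume*

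$$
\tau:=\frac{J}{\Gamma g^4}\le10^{-5},\qquad \varepsilon:=10^7J\tau\le\frac v2.\tag{7}
$$

*If $g>1$, assume also that $\kappa>0$ and $\mu\le\kappa g^{-6}$.*

*(a) Every periodic $g$-separated arrangement $\eta$ of density $\rho$ satisfies*

$$
\mathcal E(\eta)-\mathcal E(\rho)\ge(v-\varepsilon)\,[\mathcal E_0(\eta)-\mathcal E_0(\rho)].
$$

*The right side is positive unless $\eta$ is a translate of the most homogeneous arrangement.*

*(b) There is a function $\Phi$ on $[0,y_g]$, independent of $\Delta_1$, with $\Phi(0)=0$ and all difference quotients in $[v-\varepsilon,v+\varepsilon]$, such that every sequence of ground states of (1) obeys*

$$
\lim_{L\to\infty}f_1=1-\rho_0(y),\qquad \Phi(y)=\mu.\tag{8}
$$

*Here we set $y=0$ if $\mu<0$, and $y=y_g$ if $\mu>\Phi(y_g)$. The latter case occurs only for $g=1$.*

*(c) Fix all parameters except $\Omega_2$. On any compact interval of positive Rabi frequencies where the assumptions hold and $0\le\mu\le\Phi(y_g)$, the map $\Omega_2\mapsto y$ is increasing and bi-Lipschitz.*

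By (b), each plateau $1-f_1=p/q$ inside the stated range has a width in $\Delta_1$ between $(v-\varepsilon)\omega_q$ and $(v+\varepsilon)\omega_q$. For a sweep of the laser we obtain the following result in the thermodynamic limit.

**Corollary.** *Let $\kappa>0$, $D>0$ and $D+\delta>0$, so that the crystal $111\cdots$ is stable at $\Omega_2=0$. Put*

$$
\Omega_c=\sqrt{D(D+\delta)},\qquad \Gamma_c=2D+\delta.\tag{9}
$$

*(i) We have $f_1=1$ for $\Omega_2\le\Omega_c$. There is an $\Omega_*>\Omega_c$ such that $f_1$ is a decreasing complete devil's staircase on $[\Omega_c,\Omega_*]$. The interior plateaus have widths $\asymp q^{-7}$, and the set outside the plateaus has box dimension $2/7$. As $\Omega_2\downarrow\Omega_c$,*

$$
1-f_1\sim\left[\frac{2\Omega_c\,(\Omega_2-\Omega_c)}{7\zeta\,v(\Omega_c)\,\Gamma_c}\right]^{1/6}.\tag{10}
$$

*(ii) If $\Gamma_c\ge\max\{10^5J,\;2\cdot10^7J^2/\kappa\}$, this staircase extends all the way from $f_1=1$ to $f_1=0$.*

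Part (i) requires no weak coupling assumption. It shows that the jump at the onset of melting seen in small systems becomes a continuous transition in the infinite chain.

*Origin of the stability.*— Weakness of the induced interactions is not enough to explain the theorem. Order on the scale $\ell$ is selected by energies $\phi_2(\ell)\sim\ell^{-8}$. The induced many-body terms decay only as $\ell^{-6}$, so taken one by one they dominate at large $\ell$.

Two further facts are needed. First, suppose an arrangement is homogeneous on all scales below $\ell$. A hole that can move by one site without spoiling this property has mirror-symmetric surroundings up to that scale. The induced terms then cancel to leading order. For two such holes at distance $r\ge\ell$, the remainder is of order $r^{-8}+\ell^{-3}r^{-6}$.

Second, the term $\ell^{-3}r^{-6}$, which still dominates for distant pairs, is the second difference of a decaying auxiliary potential between defects. Subtracting this potential removes the term. The only cost arises when two defects annihilate, and it is small compared with the classical energy gained.

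*Range of parameters.*— Take the detunings $\Delta_1=-\Delta_2=10V_1$ of Ref. [12] and set $U=0$. Equation (9) gives $\Omega_c\approx11.96V_1$, close to the value of about $11.9V_1$ reported there.

The constants in (7) are far from optimal. With $V_2=5V_1$ one may take $g=82$, which covers hole densities up to somewhat less than one percent. At these detunings we therefore prove the initial part of the staircase, with its infinitely many plateaus, but do not reach the plateaus $f_1=3/4$ and $2/3$. All fillings are covered at the much larger detunings of part (ii).

*Outlook.*— We have shown that an interacting quantum Rydberg chain can melt through a complete devil's staircase. It remains open how far the full staircase persists when $J$ is comparable to $\Gamma$. Our proof also uses the conservation of the hole positions, so it does not apply when state $|1\rangle$ is driven or exchange is present.

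## Supplementary Material

We expand $E(X)$ in connected graphs, estimate the effect of moving two holes, and then determine the optimal arrangements. In Secs. 1–4 we assume $\tau\le10^{-5}$ and set

$$
\varepsilon_k=1250\,(k+1)^2J\,(600\tau)^{k-1},\qquad k\ge2.
$$

Then $\varepsilon_2=6.75\cdot10^6J\tau$ and $\varepsilon_{k+1}\le0.011\,\varepsilon_k$, so $\sum_{k\ge2}\varepsilon_k\le\varepsilon$. We may assume $J>0$, since for $J=0$ Eq. (2) reduces to the classical lattice gas.

### 1. Expansion of the ground state energy

We use the method of Kirkwood and Thomas [13], in the operator form of Ref. [14]. In (2), drop the constant $-\mu|X|$ and replace each pair term by $z_e(Q_e-V_1)$, with one variable $z_e$ for each pair $e$. For a multigraph $G$, write $z^G=\prod_{e\in G}z_e$.

**Lemma 1.** *The perturbation series of the ground state energy is $\sum_Gw(G)z^G$, summed over connected multigraphs with vertices in $X$. The weight $w(G)$ depends only on the isomorphism class of $G$. If $G$ has $k$ edges, $w(G)$ is $\Gamma^{1-k}$ times a polynomial in $\nu$ of degree at most $2k$. For weights $z_{xx'}=z(|x-x'|)\ge0$ on $\mathbb Z$ with $2\sum_{n\ge1}z(n)\le S$, and for $k\ge2$,*

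$$
\sum_{\substack{G\text{ with }k\text{ edges}\\ \text{modulo translations}}}|w(G)|\,z^G\le\mathcal B_k(S):=\frac{JS}4\Big(\frac{16JS}\Gamma\Big)^{k-1}.\tag{S1}
$$

*Proof.* Work in the eigenbasis of isolated holes. There $n$ has diagonal entries $\nu,1-\nu$ and off-diagonal entries $\sqrt{\nu(1-\nu)}$. Its $\ell^1$ operator norm is at most $(1+\sqrt2)/2$. Thus $Q'_e=Q_e-V_1$ has $\ell^1$ operator norm at most $J$.

Let $R_M$ be the product of the raising operators on $M\subset X$, and let $|M\rangle=R_M|\emptyset\rangle$. Write the eigenvector as $e^C|\emptyset\rangle$ with $C=\sum_{M\neq\emptyset}c_MR_M$. Since the $R_M$ commute, the eigenvalue equation becomes

$$
\Gamma|M|c_M=-\sum_ez_e\langle M|e^{-C_e}Q'_ee^{C_e}|\emptyset\rangle,\qquad E=\sum_ez_e\langle\emptyset|Q'_ee^{C_e}|\emptyset\rangle.\tag{S2}
$$

Here $C_e$ contains the terms of $C$ whose set meets $e$.

Iterate (S2) from $C=0$. By induction, $z^G$ occurs in $c_M$ only if $G$ is connected and contains $M$. Its coefficient is invariant under relabelling and does not depend on the rest of $X$. Each edge brings at most two matrix elements of $n$. Only even powers of $\sqrt{\nu(1-\nu)}$ occur in $E$, because a change of basis reverses the sign of this entry. This proves the structural statements.

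For the bound, let $z_e\geq0$ with $\max_x\sum_{x'}z_{xx'}\le S=\Gamma/(16J)$. Replace all signs and matrix elements in (S2) by their absolute values. The resulting iterates $\bar c_M$ increase, and their limit dominates the series term by term. We claim that they all obey

$$
\max_x\sum_{M\ni x}|M|\,\bar c_M\le\tfrac15.
$$

Assume this for one iterate. The coefficients in $C_e$ then sum to at most $2/5$. In the next iterate, a site $x$ can belong to $M$ only in two ways.

- It lies in $e$. These terms contribute at most $(JS/\Gamma)e^{4/5}$.
- It lies in a set $M'$ supplied by one of the two exponentials. The edges meeting $M'$ have total weight at most $|M'|S$, so these terms contribute at most $\frac25(JS/\Gamma)e^{4/5}$.

The sum is $\frac7{80}e^{4/5}<\frac15$, which proves the claim.

The terms of $E$ of order at least two therefore have absolute sum at most $\frac12|X|SJ(e^{2/5}-1)\le|X|JS/4$. Take $X$ to be a long interval and divide by $|X|$. This gives (S1) for this value of $S$, and homogeneity gives it for every $S$. ∎

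Now let $X$ be $g$-separated. Write $|e|$ for the length of an edge and $\phi^G=\prod_{e\in G}|e|^{-6}$. Label the holes consecutively. If the labels of an edge differ by $n$, then $|e|\ge gn$, so

$$
(1+|e|/g)^4|e|^{-6}\le g^{-6}(1+n)^4n^{-6}.
$$

We have $2\sum_n(1+n)^4n^{-6}<37$, and a connected graph with $k$ edges has at most $k+1$ vertices. Applying (S1) to the labels gives, for any hole $x$,

$$
\sum_{G\subset X,\ G\ni x,\ k\text{ edges}}|w(G)|\,\phi^G\prod_{e\in G}\Big(1+\frac{|e|}g\Big)^4\le(k+1)\,\mathcal B_k(37g^{-6}).\tag{S3}
$$

The series thus converges for $z_e=t|e|^{-6}$ with $|t|\le2$. For $\Omega_2\ne0$, the Perron–Frobenius theorem makes the lowest eigenvalue simple, and hence analytic, for all real $t$. It agrees with the series near $t=0$, and so also at $t=1$. The case $\Omega_2=0$ follows by continuity. Restoring $V_1$, we obtain

$$
\mathcal E=v\,\mathcal E_0+\sum_{k\ge2}\mathcal E_k,\tag{S4}
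$$

where $\mathcal E_k$ is the sum of $w(G)\phi^G$ per site over graphs with $k$ edges. By (S3), the graphs crossing any given point contribute a uniformly bounded energy. Cutting or joining $g$-separated arrangements therefore costs $O(1)$.

### 2. Moving two holes

**Lemma 2.** *Let $r=|i-j|\ge\ell\ge2$. Put $a_s=i-1+s$ and $b_t=j-1+t$ for $s,t\in\{0,1\}$. Let $Z$ avoid these four sites, and let all four sets $X_{st}=Z\cup\{a_s,b_t\}$ be $g$-separated. Suppose that $Z$ is mirror symmetric about $\alpha=i-\frac12$ up to distance $\ell-\frac32$, and likewise about $\beta=j-\frac12$. For $k\ge2$ define*

$$
T_k=\sum_{s,t}(-1)^{s+t}\sum_{\substack{G\subset X_{st},\ k\text{ edges}\\ G\ni a_s,b_t}}w(G)\,\phi^G .
$$

*Then $|T_k|\le14\varepsilon_k\,(r^{-8}+\ell^{-3}r^{-6})$.*

*Proof.* Put $m=r/4-1/2$. Call $G$ *bridged* if it consists of connected graphs $G_a\ni a_s$ and $G_b\ni b_t$, each of total edge length at most $m$, joined by one edge. Either part may be a single vertex. The two parts lie within $r/4$ of $\alpha$ and $\beta$, respectively. The bridge therefore has length at least $r/2$, and the decomposition is unique.

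*Graphs that are not bridged.* The total length of $G$ is at least $r-1$. After a longest edge is removed, the remaining length exceeds $m$, since otherwise $G$ would be bridged.

We can therefore split the edges into two groups, each of total length at least $m$. If the longest edge has length at least $m$, it forms one group. Otherwise, collect edges until their total first reaches $m$. This total is below $2m$, which leaves at least $r/2$ for the other group.

The two totals $s_1,s_2$ satisfy $g+s_1,\,g+s_2\ge r/4$ and $2g+s_1+s_2\ge r$. Hence

$$
\prod_e\Big(1+\frac{|e|}g\Big)\ge\frac{(g+s_1)(g+s_2)}{g^2}\ge\frac{3r^2}{16g^2}.
$$

By (S3), these graphs contribute at most

$$
4\Big(\frac{16}3\Big)^4\frac{g^8}{r^8}\,(k+1)\,\mathcal B_k(37g^{-6})\le30000\,(k+1)J\,(592\tau)^{k-1}r^{-8}.\tag{S5}
$$

*Bridged graphs.* Reflect $G_a$ about $\alpha$ and $G_b$ about $\beta$ independently. This produces a family of four isomorphic graphs on $\mathbb Z$, one for each $(s,t)$, with bridges $\{u_s,u'_t\}$. Let $\chi_s$ be $1$ if the vertices of the corresponding copy of $G_a$, other than $a_s$, all lie in $Z$, and $0$ otherwise. Define $\chi'_t$ in the same way for $G_b$. The family contributes

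$$
w(G)\,\phi^{G_a}\phi^{G_b}\sum_{s,t}(-1)^{s+t}\chi_s\chi'_t\,\phi(u_s-u'_t).\tag{S6}
$$

Let $P_a=\prod_{e\in G_a}(1+|e|)$, and define $P_b$ likewise. Then $|u_0-u_1|\le2P_a-1\le P_a^2$. By the mirror symmetry of $Z$, the inequality $\chi_0\ne\chi_1$ requires $G_a$ to have total length at least $\ell-1$. In that case $P_a\ge\ell$, so always $|\chi_0-\chi_1|\le P_a^2\ell^{-3/2}$.

Apply the identity

$$
\chi_0f(u_0)-\chi_1f(u_1)=\chi_1[f(u_0)-f(u_1)]+(\chi_0-\chi_1)f(u_0)
$$

in both variables. At distances of at least $r/2$, the functions $\phi$, $|\phi'|$ and $\phi''$ are bounded by $64r^{-6}$ times $1$, $12/r$ and $168/r^2$. The sum over $s,t$ in (S6) thus has modulus at most

$$
64r^{-6}\big(13/r+\ell^{-3/2}\big)^2P_a^2P_b^2\le10880\,(r^{-8}+\ell^{-3}r^{-6})\,P_a^2P_b^2.\tag{S7}
$$

Every contributing family has a member in one of the four sets $X_{st}$. Fix $(s,t)$. We must sum $|w(G)|\phi^{G_a}\phi^{G_b}P_a^2P_b^2$ over the bridged graphs in $X_{st}$.

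Pass to the labels of the holes. An edge of $G_a$ or $G_b$ with label difference $n$ has weight at most $z(n)=g^{-4}(1+n)^2n^{-6}$, and $2\sum_nz(n)<9g^{-4}$. Fix an integer $N>r$. Shift the labels of $G_a$ and $G_b$ separately, so that the bridge joins $0\in G_a$ to $N\in G_b$. The parts remain disjoint, so $w(G)$ is unchanged.

The original graph is recovered by specifying which vertices were $a_s$ and $b_t$. Each resulting graph thus has at most $(k+1)^2/4$ preimages. No two resulting graphs are translates, because the bridge is their only edge of label length $N$.

Now reset $z(N)=14g^{-4}$ and use (S1) with $S=37g^{-4}$. The required sum is at most

$$
\frac{(k+1)^2}4\,\frac{\mathcal B_k(37g^{-4})}{14g^{-4}}=\frac{(k+1)^2}4\,\frac{37}{56}\,J\,(592\tau)^{k-1}.
$$

With (S7) and the four choices of $(s,t)$, the bridged graphs contribute at most

$$
7200\,(k+1)^2J\,(592\tau)^{k-1}(r^{-8}+\ell^{-3}r^{-6}).
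$$

Adding (S5) and using $k+1\ge3$ proves the lemma, since $17200<14\cdot1250$. ∎

### 3. The optimal arrangements

We compare an arrangement with its translates by taking maxima and minima, as Aubry and Le Daeron did for the Frenkel–Kontorova model [15]. The appearance of mirror symmetry is familiar from the theory of balanced words [16]. The usual comparison needs a definite sign for every pair of displacements, which Lemma 2 does not supply. The auxiliary potential in Step 3 removes this need.

**Lemma 3.** *For $k\ge2$ and every periodic $g$-separated $\eta$ of density $\rho$,*

$$
|\mathcal E_k(\eta)-\mathcal E_k(\rho)|\le\varepsilon_k\,[\mathcal E_0(\eta)-\mathcal E_0(\rho)].\tag{S8}
$$

*Proof.* Let $F=\lambda\mathcal E_0\pm\mathcal E_k$ with $\lambda>\varepsilon_k$. Let $\eta$ minimize $F$ among the $g$-separated arrangements of period $L$ and density $\rho$. It suffices to show that $\eta$ is most homogeneous and then let $\lambda\downarrow\varepsilon_k$.

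Define integer heights by $h(x+1)-h(x)=\eta_x$, and put $\theta(x)=h(x)-\rho x$. Call $h$ *$d$-balanced* if

$$
|\theta(x+d)-\theta(x)|<1\quad\text{for all }x.\tag{S9}
$$

For a periodic arrangement of density $\rho$, this says that the hole counts in windows of length $d$ differ by at most one. If (S9) holds for all $d$, then $h(x)=\lfloor\rho x+\max\theta\rfloor$, and we are done.

Otherwise, let $\ell$ be the least $d$ for which (S9) fails. Separation gives $\ell>g$. For $1\le d<\ell$, the number $d\rho$ is not an integer. If it were, (S9) would make $\theta$ periodic with period $d$, and $h$ would be balanced on all scales. Finally, the windows of length $\ell$ contain $p-1$, $p$ or $p+1$ holes for some integer $p$, and both extremes occur.

*Step 1: two competing arrangements.* Let $\mathcal C$ be the finite class of $L$-periodic arrangements of density $\rho$ that are $d$-balanced for all $d<\ell$ and whose $\ell$-window counts lie in $\{p-1,p,p+1\}$. Its members are $g$-separated, since $g<\ell$ and $g\rho<1$. The class is defined by bounds on height differences. It is therefore closed under translations and under pointwise maxima and minima of heights.

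For any $h\in\mathcal C$, define the defect sets $A_\pm$ by

$$
h'(x):=h(x+\ell)-p=h(x)+1_{A_+}(x)-1_{A_-}(x).
$$

Then $h^\vee=\max(h,h')=h+1_{A_+}$ and $h^\wedge=\min(h,h')=h-1_{A_-}$ belong to $\mathcal C$, and $F(h')=F(h)$. If $i\in A_+$ and $j\in A_-$, two windows of length $|i-j|$ have counts that differ by two. Hence $r=|i-j|\ge\ell$.

Below, $\sum'$ denotes $L^{-1}$ times the sum over $i\in A_+$ in one period and over all $j\in A_-$.

*Step 2: moving one hole at a time.* Order $A_+$ by increasing $\theta$ and $A_-$ by decreasing $\theta$, breaking ties by position. Both orders are invariant under translation by $L$. Raise $h$ by one on an initial segment of $A_+$, and lower it by one on an initial segment of $A_-$. We claim that the result obeys (S9) for all $d<\ell$.

Two sites at distance less than $\ell$ cannot meet both $A_+$ and $A_-$. Suppose they avoid $A_-$; the other case is symmetric. Their height difference is that of $h$ or $h'$, unless both lie in $A_+$ and only one is raised. Let $x$ be the raised site and $x'$ the other. Then $\theta(x)<\theta(x')$, where equality is excluded because $(x-x')\rho$ is not an integer. Thus $\theta(x)+1-\theta(x')\in(0,1)$, which proves the claim.

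Now take two such height functions that differ only at a site $i$. By (S9), the lower one, $\tilde h$, must satisfy

$$
\tilde h(i+d)-\tilde h(i)=\lfloor d\rho\rfloor+1,\qquad \tilde h(i)-\tilde h(i-d)=\lfloor d\rho\rfloor,\qquad 1\le d<\ell .
$$

The change therefore moves one hole between $i$ and $i-1$. Moreover, $\tilde\eta_{i+d}=\tilde\eta_{i-1-d}$ for $1\le d\le\ell-2$. This is the mirror symmetry required in Lemma 2.

Telescope $F(h)+F(h')-F(h^\vee)-F(h^\wedge)$ along both orders. For each graph this is a finite identity, and by (S3) the resulting sum converges absolutely. It contains one mixed difference for each pair $(i,j)\in A_+\times A_-$.

The two holes move in opposite directions. The mixed difference of the pair energy is thus $\phi_2(r)\ge\phi''(r)=42r^{-8}$. That of $\mathcal E_k$ is bounded by Lemma 2. With $K=14\varepsilon_k$, we obtain

$$
2F(h)-F(h^\vee)-F(h^\wedge)\ge{\sum}'\big[(42\lambda-K)r^{-8}-K\ell^{-3}r^{-6}\big].\tag{S10}
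$$

*Step 3: the auxiliary potential.* Define

$$
\psi(r)=\sum_{n\ge1}\frac n{(r+n\ell)^6}\quad(r\ge0),\qquad \Psi(h)={\sum}'\psi(r)\ge0 .
$$

For $r\ge\ell$ we have $\psi(r+\ell)+\psi(r-\ell)-2\psi(r)=r^{-6}$. Also,

$$
\sum_{x\in\mathbb Z}\psi(|x|)\le\zeta(5)\ell^{-6}+\tfrac25\zeta(4)\ell^{-5}<\ell^{-5}.\tag{S11}
$$

The defects of $h^\vee$ are given by $1_{A_+-\ell}-1_{A_-}$, and those of $h^\wedge$ by $1_{A_+}-1_{A_--\ell}$. Before cancellations, each distance $r$ thus becomes $r+\ell$ in one of the two arrangements and $r-\ell$ in the other.

Each pair with $r=\ell$ causes one cancellation, which removes one defect of each sign. By (S11), this lowers the pair sum by at most $2\ell^{-5}$, which equals $2\ell^3r^{-8}$ for such a pair. Therefore

$$
\Psi(h^\vee)+\Psi(h^\wedge)-2\Psi(h)\ge{\sum}'\big[r^{-6}-2\ell^3r^{-8}\big].\tag{S12}
$$

Put $\tilde F=F-K\ell^{-3}\Psi$. Combining (S10) and (S12) gives

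$$
2\tilde F(h)-\tilde F(h^\vee)-\tilde F(h^\wedge)\ge42(\lambda-\varepsilon_k){\sum}'r^{-8}.
$$

A minimizer $\eta_*$ of $\tilde F$ on $\mathcal C$ therefore cannot have defects of both signs, so $\Psi(\eta_*)=0$. The original $\eta$ has both signs and is not a minimizer of $\tilde F$. Hence

$$
F(\eta_*)=\tilde F(\eta_*)<\tilde F(\eta)\le F(\eta),
$$

which contradicts the choice of $\eta$. ∎

### 4. Proof of the Theorem

*Part (a).* Sum (S8) over $k$ and use (S4). Strict positivity is the classical result [1]. It also follows from the preceding proof with $F=\mathcal E_0$ and $K=0$.

*Part (b).* By Lemma 3, $\varepsilon_k\mathcal E_0(\rho)\pm\mathcal E_k(\rho)$ is the minimum of $\varepsilon_k\mathcal E_0\pm\mathcal E_k$ over periodic $g$-separated arrangements of density $\rho$. Long stretches of two such arrangements can be joined at bounded cost, using whole periods cut just before a hole. Both functions are therefore convex on the rationals in $[0,1/g]$. Their sum is continuous with bounded slopes, so each extends to a continuous convex function with bounded slopes on that interval.

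For $y\in[0,y_g]$, put $\rho=\rho_0(y)$ and choose $t\in[0,1]$ with $y=(1-t)\mathcal E_0'(\rho-)+t\,\mathcal E_0'(\rho+)$. Define

$$
\Phi_k(y)=(1-t)\,\mathcal E_k'(\rho-)+t\,\mathcal E_k'(\rho+),\qquad \Phi(y)=vy+\sum_{k\ge2}\Phi_k(y).
$$

At the two endpoints use the inner derivative.

By convexity, both functions $\varepsilon_ky\pm\Phi_k(y)$ are nondecreasing. Thus $\Phi_k$ has Lipschitz constant $\varepsilon_k$. Lemma 1 gives $\mathcal E_k(1/n)=O(n^{-13})$, so $\Phi_k(0)=0$. This proves the stated bounds on $\Phi$. Furthermore,

$$
\mathcal E=\Big(v-\sum_k\varepsilon_k\Big)\mathcal E_0+\sum_k(\varepsilon_k\mathcal E_0+\mathcal E_k)
$$

is strictly convex in $\rho$ and has $\Phi(y)$ as a subgradient at $\rho_0(y)$. With $y$ as in (8), the unique minimizer of $\mathcal E(\rho)-\mu\rho$ on $[0,1/g]$ is therefore $\rho_0(y)$. For $g>1$ we have $\Phi(y_g)\ge vg^{-6}\ge\kappa g^{-6}\ge\mu$.

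It remains to pass to the finite chain. Any sector $X$ that occurs in a ground state of (1) minimizes $E(X)$ up to $O(1)$. Suppose that $g>1$ and that a hole $x$ has a neighbour at distance less than $g$. Since $Q\ge\kappa$,

$$
E(X)-E(X\setminus\{x\})\ge\kappa(g-1)^{-6}-\mu>0 .
$$

Removing a bounded number of holes thus makes $X$ $g$-separated. For $g=1$ nothing needs to be removed.

Extend $X$ periodically with period $L+g$, and let $\rho_L$ be its density. By (a),

$$
E(X)\ge L\,[\mathcal E(\rho_L)-\mu\rho_L]-O(1).
$$

Most homogeneous trial arrangements give $\limsup E(X)/L\le\min_\rho[\mathcal E(\rho)-\mu\rho]$. Strict convexity then forces $\rho_L\to\rho_0(y)$, uniformly over the ground state sectors. This proves (8).

*Part (c).* Use $\Gamma$ as the parameter at fixed $\delta$. Then $d\mu/d\Gamma=\frac12$ and $|d\nu/d\Gamma|\le1/(2\Gamma)$. Put $\Phi_1(y)=(v-V_1)y$ and $\varepsilon_1=J$.

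At fixed $y$, the quantity $\Phi_k(y)$ is $\Gamma^{1-k}$ times a polynomial in $\nu$ of degree at most $2k$. This follows from Lemma 1, because the property survives linear combinations and pointwise limits. The bound $|\Phi_k(y)|\le\varepsilon_ky$ holds for every $\nu\in[0,1]$, since Lemmas 1–3 are uniform in $\nu$.

Markov's inequality states that $\max|P'|\le2m^2\max|P|$ on $[0,1]$ for a polynomial $P$ of degree $m$. It gives

$$
|\partial_\Gamma\Phi(y)|\le\frac{y_g}\Gamma\sum_{k\ge1}(k+4k^2)\,\varepsilon_k\le\frac{8}{\Gamma g^6}\cdot1300J<\frac14 .\tag{S13}
$$

At fixed $y$, the function $\mu-\Phi(y)$ therefore increases with $\Gamma$ at a rate between $1/4$ and $3/4$. At fixed $\Gamma$, it decreases with $y$ at a rate between $v/2$ and $3v/2$. For $\Gamma<\Gamma'$, its zeros $y$ and $y'$ thus satisfy

$$
\frac1{6v(\Gamma')}\le\frac{y'-y}{\Gamma'-\Gamma}\le\frac3{2v(\Gamma')}.
$$

On a compact interval of positive $\Omega_2$, the map $\Omega_2\mapsto\Gamma$ is increasing and bi-Lipschitz. This proves (c). ∎

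### 5. Proof of the Corollary

By (3), $\mu$ increases with $\Omega_2$ and vanishes at $\Omega_c$, where $\Gamma=\Gamma_c$. For $\mu<0$, positivity of $Q$ gives $E(X)\ge|\mu||X|$, so $f_1\to1$.

For (i), choose $g\ge2$ with $\Gamma_cg^4\ge\max\{10^5J,\,2\cdot10^7J^2/\kappa\}$. Since $v\ge\kappa$, condition (7) holds for all $\Omega_2\ge\Omega_c$. Define $\Omega_*$ by $\mu=\kappa g^{-6}$. On $[\Omega_c,\Omega_*]$, the Theorem expresses $1-f_1$ as $\rho_0$ composed with an increasing bi-Lipschitz map. Such a map preserves continuity, null sets and box dimension, and changes plateau widths by bounded factors.

Since $\rho_0$ is monotone, $\rho_0(y_g)=1/g$ and $y_g\sim7\zeta g^{-6}$, we have $\rho_0(y)\sim(y/7\zeta)^{1/6}$ as $y\downarrow0$. As $\mu\downarrow0$, the Theorem applies with arbitrarily large $g$, and hence with arbitrarily small $\varepsilon$. Thus $1-f_1\sim(\mu/7\zeta v)^{1/6}$. Inserting $\mu\sim2\Omega_c(\Omega_2-\Omega_c)/\Gamma_c$ gives (10).

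For (ii), take $g=1$. By (S13), $\mu-\Phi(y_1)$ increases through zero at a finite Rabi frequency, where $f_1$ reaches zero. Part (c) applies on the whole interval from $\Omega_c$ to that point. ∎
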